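\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Real}{\mathop{\rm Re}}
\newcommand{\law}{\stackrel{d}{=}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{pre-note}[thm]{Note}
\newenvironment{note}{\begin{pre-note}\rm}{\end{pre-note}}
\newenvironment{proof}{{\bf Proof\ }\rm}{$\quad\square$}

\begin{document}

\begin{center}
{\bf POSITIVE DEFINITE FUNCTIONS OF THE $\ell_\alpha$ NORM\\
AND THEIR REPRESENTATION AS SCALE MIXTURES}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

We determine all positive definite functions on the plane which depend only on
$|x_1|^\alpha+|x_2|^\alpha$, for every $\alpha>2$. They are the scale mixtures of
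one explicit function, which interpolates between Schoenberg's Bessel function and
the sine integral of Cambanis, Keener and Simons. The proof rests on an extension of
Archimedes' theorem on the sphere and the cylinder, and on a Mellin analysis of the
Fourier transform along rays. For $\alpha<2$, $\alpha\neq1$, we prove that no
representation of this kind exists in any dimension $n\geq2$.

\tableofcontents

\section{Introduction}

We solve, for the exponents $2<\alpha<\infty$, the problem of describing the class
$\Phi_n(\alpha)$ of continuous functions $\phi$ on $[0,\infty)$ such that
$\phi(0)=1$ and $\phi(\|x\|_\alpha)$ is positive definite on $\RR^n$. Here $n\geq2$
and $\|x\|_\alpha=(\sum|x_i|^\alpha)^{1/\alpha}$. The study of these classes goes
back to Schoenberg \cite{Sc1}, \cite{Sc2}. In probability they give the
characteristic functions of the ``$\alpha$-symmetric'' laws. The model answer is a
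formula
$$\phi(r)=\int_{[0,\infty)}\omega(rs)\,d\mu(s)$$
in which $\mu$ runs over all probability measures and $\omega$ is one fixed
function, called a \emph{primitive} of the class.

Schoenberg \cite{Sc1} found a primitive for $\Phi_n(2)$; in the plane it is $J_0$.
Cambanis, Keener and Simons \cite{CKS} found one for $\Phi_n(1)$; in the plane it is
$\frac2\pi\int_r^\infty\frac{\sin t}{t}dt$. Their result also covers
$\Phi_2(\infty)$, because $\ell_\infty^2$ and $\ell_1^2$ are isometric. For $n\geq3$
and $\alpha>2$ the class contains only the constant $1$. This is due to Misiewicz
\cite{Mi} for $\alpha=\infty$, and to Zastavnyi \cite{Za1} and, independently,
Lisitskii for finite $\alpha$; the case $\phi(r)=\exp(-r^\lambda)$ is Koldobsky's
theorem \cite{Ko1}. The infinite-dimensional problem is treated in \cite{BDK}.

Two ranges remain: $n=2$ with $2<\alpha<\infty$, and $0<\alpha<2$ with
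$\alpha\neq1$. The classes are non-trivial in both. In the first they contain
$e^{-r}$ (Herz \cite{He}), and in the second $\exp(-r^\alpha)$. They have been
studied through the Radon transform by Richards \cite{Ri}, and sufficient
conditions, inclusions and results on special families are found in Gneiting
\cite{Gn} and Zastavnyi \cite{Za2}. To our knowledge none of these classes has been
described, and it has not been decided for any of them whether a primitive exists.

We decide this in all cases. For $2\leq\alpha<\infty$ the class $\Phi_2(\alpha)$ has
the primitive
$$\omega_\alpha(r)=\frac2\pi\int_r^\infty\frac{\sin t}{(t^\alpha-r^\alpha)^{1/\alpha}}\,dt .$$
At $\alpha=2$ this is the Mehler--Sonine integral for $J_0$, and as
$\alpha\to\infty$ it becomes the sine integral above. For $0<\alpha<2$,
$\alpha\neq1$, no class $\Phi_n(\alpha)$ has a primitive. We do not describe the
extreme points of these last classes.

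We begin with two simple lemmas on norm dependent densities. The next section
contains the main step: for $\alpha\geq2$ all the marginals of the planar density
$(1-\|x\|_\alpha^\alpha)_+^{-1/\alpha}$ are unimodal. It follows that positive
definiteness can be tested on one coordinate axis. On that axis the Fourier
transform is a Mellin multiplier given by Gamma functions, and inverting it produces
$\omega_\alpha$. The reduction to marginals is in the spirit of \cite{CKS} and
\cite{Ri}, and the passage to homogeneous functions is a basic tool of \cite{Ko2}.
In the last section we show that for $\alpha<2$ a primitive would force one
direction to control all the others, and that this is impossible unless $\alpha=1$.

\section{Marginals of norm dependent densities}

We fix $n\geq2$ and $0<\alpha<\infty$, and write $\|x\|=\|x\|_\alpha$. We put
$\|\theta\|_*=\max\{\la x,\theta\ra:\|x\|\leq1\}$ and
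$\widehat F(\xi)=\int F(x)e^{-i\la x,\xi\ra}dx$. Recall that a continuous integrable
$F$ is positive definite if and only if $\widehat F\geq0$. The class
$\Phi_n(\alpha)$ is stable under products, scale mixtures, and pointwise limits
which are continuous. A function is called \emph{rapidly decreasing} if it is
continuous and $O(r^{-N})$ at infinity for every $N$.

Let $\Sigma$ be the random point $U/\|U\|$, with $U$ uniform in the unit ball. A
random vector $V$ whose density is a function of $\|x\|$ has the law of
$\varrho\Sigma$, where $\varrho>0$ is independent of $\Sigma$. Here and below, the
factors in a product of random variables are taken independent.

\begin{definition}
A non-zero vector $c$ \emph{divides} $\theta\in\RR^n$ if there is a random variable
$R\geq0$ with $\la\Sigma,\theta\ra\law R\,\la\Sigma,c\ra$.
\end{definition}

\begin{lem}\label{Ldiv}
Let $V$ have finite moments of all orders and a density which is a function of
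$\|x\|$. Suppose that $\la V,\theta\ra\law R\,\la V,c\ra$, with $c\neq0$ and
$R\geq0$. Then $c$ divides $\theta$ with the same $R$, we have
$R\leq\|\theta\|_*/\|c\|_*$, and every integrable function $F(x)=\phi(\|x\|)$
satisfies
$$\widehat F(t\theta)=\EE\,\widehat F(tRc)\qquad(t\in\RR).$$
\end{lem}

\begin{proof}
Take moments of order $2k$ and cancel $\EE\varrho^{2k}$. This gives
$\EE\la\Sigma,\theta\ra^{2k}=\EE R^{2k}\,\EE\la\Sigma,c\ra^{2k}$. Extracting $2k$-th
roots and letting $k\to\infty$ gives the bound on $R$. Bounded symmetric variables
are determined by their even moments, so $c$ divides $\theta$. Finally
$\widehat F(\xi)$ is a constant times
$\int_0^\infty\phi(r)\,\EE\cos(r\la\Sigma,\xi\ra)\,r^{n-1}dr$.
\end{proof}

\begin{lem}\label{Luniq}
Let $\omega$ be bounded and continuous, and suppose that $\exp(-r^\lambda)$ is a
scale mixture of $\omega$ for some $\lambda>0$. If $\mu$ is a finite signed measure
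on $[0,\infty)$ and $\int\omega(rs)\,d\mu(s)=0$ for all $r\geq0$, then $\mu=0$.
\end{lem}

\begin{proof}
Averaging over dilations of $r$ gives $\int\exp(-r^\lambda s^\lambda)\,d\mu(s)=0$,
and the Laplace transform is injective.
\end{proof}

\section{A theorem of Archimedes type}

In this section and the next, $n=2$, $2\leq\alpha<\infty$ and $\beta=1/\alpha$. We
put $p(x)=1-|x_1|^\alpha-|x_2|^\alpha$, and we agree that $a_+^{-\beta}=0$ for
$a\leq0$. A change of scale shows that for $t>|u|$
\begin{equation}\label{Earch}
\int_\RR\bigl(t^\alpha-|u|^\alpha-|y|^\alpha\bigr)_+^{-\beta}\,dy
=c_\alpha:=\int_{-1}^1(1-|w|^\alpha)^{-\beta}dw=\frac{2\pi\beta}{\sin\pi\beta}.
\end{equation}
So the marginal of $p_+^{-\beta}$ on a coordinate axis is uniform on $[-1,1]$. For
$\alpha=2$ the density $p_+^{-\beta}$ is the projection of the area of a sphere, and
this is Archimedes' theorem.

We have to study the other marginals. Up to a scalar and a symmetry of the norm, a
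direction which is not an axis is $\theta=(1,-\epsilon)$ with $0<\epsilon\leq1$. The
marginal in this direction is the even function
$$W(u)=\int_\RR p(u+\epsilon y,\,y)_+^{-\beta}\,dy .$$
The chords which cross the first axis ($u<1$) and those which do not ($u>1$) need
different arguments.

Let $\rho(x)=(1-|x|^\alpha)^\beta$, a $C^2$ function on $(-1,1)$. For $|u|<1$ and
$\eta\in\RR$, the half-line from $(u,0)$ in the direction $(\eta,1)$ meets the unit
circle of the norm at exactly one point $(x,\rho(x))$. So $x=x(u,\eta)$ is the
solution of
$$x=u+\eta\,\rho(x).$$
With $m=|x|^{\alpha-2}$ we have $\rho'=-mx\rho^{1-\alpha}$ and
$\rho''=-(\alpha-1)m\rho^{1-2\alpha}$. Hence
$1-\eta\rho'=(1-mux)\rho^{-\alpha}>0$, the function $x(u,\eta)$ is $C^2$, and
$$x_u=\frac{\rho^\alpha}{1-mux},\qquad x_\eta=\rho\,x_u,\qquad
x_{uu}=\eta\,\rho''\,x_u^3 .$$

\begin{definition}
With $x=x(u,\eta)$, $\rho=\rho(x)$ and $m=|x|^{\alpha-2}$, we put
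$$H=\frac{x_u}{\rho},\qquad \lambda=(1-mu^2)\,\rho^{2-\alpha},\qquad
\nu=m\,\rho^{4-2\alpha},\qquad \Theta=\lambda H^3 .$$
\end{definition}

\begin{lem}\label{LH}
We have
$$H_\eta=x_{uu}=-(\alpha-1)\,\eta\,\nu H^3,\qquad H^{-2}=\lambda+\eta^2\nu,\qquad
\eta H_\eta+(\alpha-1)H=(\alpha-1)\,\Theta .$$
\end{lem}

\begin{proof}
From $x_\eta=\rho x_u$ we get $x_{u\eta}=\rho x_{uu}+\rho'x_u^2$, and therefore
$H_\eta=x_{uu}$. Also $x_{uu}=\eta\rho^3\rho''H^3$ and
$\rho^3\rho''=-(\alpha-1)\nu$. For the second formula, divide the identity
$$(1-mux)^2=(1-mu^2)(1-mx^2)+m(x-u)^2$$
by $\rho^{2\alpha-2}$, and use $1-mx^2=\rho^\alpha$ and $x-u=\eta\rho$. The third
formula follows from the first two.
\end{proof}

\begin{lem}\label{LTheta}
For $0\leq u<1$ and $\eta\geq0$ we have $\Theta(u,\eta)\leq\Theta(u,-\eta)$.
\end{lem}

\begin{proof}
We mark the values at $(u,\pm\eta)$ with a subscript $\pm$. Clearly
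$x_-\leq u\leq x_+$. Moreover $-x_-=x(-u,\eta)\leq x_+$, because $x_u>0$. Hence
$|x_-|\leq x_+$.

Since $\alpha\geq2$, we have $\lambda>0$, and both $\nu$ and
$\nu/\lambda=m\rho^{2-\alpha}/(1-mu^2)$ are non-decreasing functions of $|x|$.
Therefore
$$\nu_-\leq\nu_+,\qquad \nu_-/\lambda_-\leq\nu_+/\lambda_+ .$$
By Lemma \ref{LH}, $\partial_\eta(H^{-2})=2(\alpha-1)\eta\nu$. Integrating from $0$
to $\pm\eta$, and using the first inequality at each intermediate value, we find
$H_+\leq H_-$.

If $\lambda_+\leq\lambda_-$, the conclusion now follows from $\Theta=\lambda H^3$.
If $\lambda_+>\lambda_-$, it follows from the second inequality and the expression
$\Theta=\lambda^{-1/2}(1+\eta^2\nu/\lambda)^{-3/2}$.
\end{proof}

\begin{lem}\label{Lin}
The function $W$ is non-increasing on $[0,1)$.
\end{lem}

\begin{proof}
We parametrize the chord $x=u+\epsilon y$ by $w=y/\rho(x)\in(-1,1)$. Then
$x=x(u,\epsilon w)$, $dy=\rho\,x_u\,dw$ and $p=\rho^\alpha(1-|w|^\alpha)$. So
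$$W(u)=\int_{-1}^1x_u(u,\epsilon w)\,(1-|w|^\alpha)^{-\beta}dw .$$
Put $Z(w)=H(u,\epsilon w)-H(u,-\epsilon w)$. Since $x_{uu}=H_\eta$,
$$\epsilon W'(u)=\int_0^1Z'(w)\,(1-w^\alpha)^{-\beta}dw .$$
The function $(1-w^\alpha)^{1-\beta}Z(w)$ vanishes at $0$ and at $1$. Its derivative
is $(1-w^\alpha)^{-\beta}\bigl((1-w^\alpha)Z'-(\alpha-1)w^{\alpha-1}Z\bigr)$.
Subtracting this from the integrand and using Lemma \ref{LH}, we obtain
\begin{align*}
\epsilon W'(u)&=\int_0^1\bigl(wZ'+(\alpha-1)Z\bigr)\,
\frac{w^{\alpha-1}\,dw}{(1-w^\alpha)^{\beta}}\\
&=(\alpha-1)\int_0^1\bigl(\Theta(u,\epsilon w)-\Theta(u,-\epsilon w)\bigr)\,
\frac{w^{\alpha-1}\,dw}{(1-w^\alpha)^{\beta}} .
\end{align*}
This is $\leq0$ by Lemma \ref{LTheta}.
\end{proof}

\begin{lem}\label{Lout}
The function $W$ is continuous on $[0,\|\theta\|_*)$ and non-increasing on
$(1,\|\theta\|_*)$.
\end{lem}

\begin{proof}
After a reflection we may take $\theta=(1,\epsilon)$. Let $A(u)$ and $B(u)$ be the
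ends of the chord $\la x,\theta\ra=u$, and put $x(t)=(1-t)A+tB$ and $L=|A_2-B_2|$.
Then
$$W(u)=L\int_0^1p(x(t))^{-\beta}dt .$$
By concavity $p(x(t))\geq2\min(t,1-t)\,p(x(\frac12))$. Continuity follows by
dominated convergence.

Now let $u>1$. As $\epsilon\leq1$, the chord lies in the open first quadrant. There
$p(x(t))$ is $t(1-t)$ times a positive smooth function of $(u,t)$, so we may
differentiate under the integral sign. Put $Jx=(x_1^{\alpha-1},x_2^{\alpha-1})$. The
tangents at $A$ and $B$ meet at a point $z$ of the first quadrant, which satisfies
$$\la JA,z\ra=\la JB,z\ra=1,\qquad d:=\la z,\theta\ra-u>0 .$$
The vector $A'(u)$ is tangent at $A$ and $\la A'(u),\theta\ra=1$, so $A'=(z-A)/d$.
The same holds for $B$. Hence $\partial_ux(t)=(z-x(t))/d$ and $L'=-L/d$. Using
$\nabla p^{-\beta}=p^{-1-\beta}Jx$ and $\la Jx,x\ra=1-p$, we get
$$W'(u)=\frac Ld\int_0^1p(x(t))^{-1-\beta}\,\bigl(\la Jx(t),z\ra-1\bigr)\,dt .$$
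The function $\la Jx(t),z\ra$ is convex in $t$, because $\alpha\geq2$ and
$z_1,z_2>0$. It equals $1$ at both ends, so $W'(u)\leq0$.
\end{proof}

\begin{thm}\label{Tuni}
For $\alpha\geq2$, every marginal of the density $p_+^{-1/\alpha}$ is unimodal. The
vector $(1,0)$ divides every $\theta\in\RR^2$.
\end{thm}

\begin{proof}
The first assertion is contained in (\ref{Earch}) and Lemmas \ref{Lin} and
\ref{Lout}. Let $V$ have density proportional to $p_+^{-\beta}$. An even density
which is non-increasing on $(0,\infty)$ is a mixture of uniform densities on
intervals $[-r,r]$ (Khinchine). Since $V_1$ is uniform on $[-1,1]$, this says that
$\la V,\theta\ra\law RV_1$. Lemma \ref{Ldiv} applies.
\end{proof}

\begin{corollary}\label{Caxis}
A continuous integrable function $F(x)=\phi(\|x\|)$ on $\RR^2$ is positive definite
if and only if $\widehat F(t,0)\geq0$ for all $t$.
\end{corollary}

\begin{proof}
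By Theorem \ref{Tuni} and Lemma \ref{Ldiv}, $\widehat F(\theta)=\EE\,\widehat F(R,0)$.
\end{proof}

\begin{note}
Let $X_1,X_2$ be independent with density proportional to $\exp(-|x|^\alpha)$, where
$\alpha\geq2$. Theorem \ref{Tuni} shows that every linear combination $aX_1+bX_2$ has
the law of some $RX_1$. So these laws are weakly stable in the sense of \cite{MOU}.
\end{note}

\section{The primitive $\omega_\alpha$ and its Mellin transform}

For $r>0$ we have
$$\omega_\alpha(r)=\frac2\pi\int_1^\infty\frac{\sin rt}{(t^\alpha-1)^\beta}\,dt ,$$
and the improper integral converges locally uniformly. The difference
$(t^\alpha-1)^{-\beta}-1/t$ is integrable on $(1,\infty)$. Comparison with the sine
integral therefore shows that $\omega_\alpha$ is bounded and extends continuously to
$0$, with $\omega_\alpha(0)=1$. Since $(t^\alpha-1)^{-\beta}$ is decreasing,
$$|\omega_\alpha(r)|\leq\frac4\pi\int_1^{1+\pi/r}(t^\alpha-1)^{-\beta}dt
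=O(r^{\beta-1})\qquad(r\to\infty).$$
We write $\widetilde\phi(s)=\int_0^\infty\phi(r)r^{s-1}dr$. For
$\phi=\omega_\alpha$ this converges absolutely when $0<\Real s<1-\beta$.

\begin{definition}
For a rapidly decreasing $\phi$ and $F(x)=\phi(\|x\|)$, we let $\mu_\phi$ be the
measure on $(0,\infty)$ given by
$$d\mu_\phi(t)=\frac{t\,\widehat F(t,0)}{2c_\alpha}\,dt .$$
\end{definition}

\begin{lem}\label{Lsmooth}
Let $\mu$ be a probability measure with a smooth density of compact support in
$(0,\infty)$, and let $\psi(r)=\int\omega_\alpha(rs)\,d\mu(s)$. Then $\psi$ is
rapidly decreasing, $\mu_\psi=\mu$, and $\psi\in\Phi_2(\alpha)$. Consequently
$\omega_\alpha\in\Phi_2(\alpha)$.
\end{lem}

\begin{proof}
The function $\sigma(t)=\int\sin(ts)\,d\mu(s)$ is in the Schwartz class, and
$$\psi(r)=\frac2\pi\int_1^\infty\frac{\sigma(rt)}{(t^\alpha-1)^\beta}\,dt
=\frac2\pi\int_0^\infty\sigma(t)\,(t^\alpha-r^\alpha)_+^{-\beta}\,dt .$$
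So $\psi$ is rapidly decreasing. By (\ref{Earch}) and Fubini's theorem,
$$\int_\RR\psi(\|(u,y)\|)\,dy=\frac{2c_\alpha}\pi\int_{|u|}^\infty\sigma(t)\,dt
=\frac{2c_\alpha}\pi\int\frac{\cos us}{s}\,d\mu(s).$$
Taking the Fourier transform in $u$ gives $\mu_\psi=\mu$. Corollary \ref{Caxis} then
gives $\psi\in\Phi_2(\alpha)$. For the last assertion let $\mu$ tend to the Dirac
mass at $1$.
\end{proof}

\begin{definition}
We put
$$\Omega_\alpha(s)=\frac{2}{\pi s}\,\Gamma(s)\sin\frac{\pi s}2\cdot
\frac{\Gamma(1+\beta s)\,\Gamma(1-\beta)}{\Gamma(1-\beta+\beta s)} .$$
\end{definition}

This function is analytic and has no zero in $0<\Real s<2$. Moreover
$s\,\Omega_\alpha(s)\to1$ as $s\to0$.

\begin{lem}\label{Lmellin}
Let $\phi\in\Phi_2(\alpha)$ be rapidly decreasing. Then $\mu_\phi$ is a probability
measure, and for $0<\Real s<2$
\begin{equation}\label{Emellin}
\widetilde\phi(s)=\Omega_\alpha(s)\int_0^\infty t^{-s}\,d\mu_\phi(t),
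\end{equation}
where the integral converges absolutely.
\end{lem}

\begin{proof}
Let $f(u)=\int\phi(\|(u,y)\|)\,dy$. Its Fourier transform
$g(t)=\widehat F(t,0)$ is bounded and non-negative, hence integrable. For
$0<\Real z<1$, the formula for the Fourier transform of $|t|^{-z}$ gives
$$\int_0^\infty g(t)\,t^{-z}dt
=2\,\Gamma(1-z)\sin\frac{\pi z}2\int_0^\infty f(u)\,u^{z-1}du .$$
In polar coordinates for the norm, the last integral is
$$2\beta\,\frac{\Gamma(\beta z)\Gamma(\beta)}{\Gamma(\beta z+\beta)}\,
\widetilde\phi(z+1).$$
Put $s=z+1$. The reflection formula for $\Gamma$ and the value of $c_\alpha$ turn
these two identities into (\ref{Emellin}), for $1<\Real s<2$.

Now $\widetilde\phi/\Omega_\alpha$ is analytic in $0<\Real s<2$, and
$\int_0^1t^{-s}d\mu_\phi$ is analytic in $\Real s<2$. So
$\int_1^\infty t^{-s}d\mu_\phi$ continues analytically to $\Real s>0$. By Landau's
theorem \cite[Chapter II]{Wi}, the Laplace transform of a positive measure is
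singular at its abscissa of convergence. The integral therefore converges for
$\Real s>0$, and (\ref{Emellin}) holds in the whole strip. As $s\downarrow0$ we have
$s\widetilde\phi(s)\to\phi(0)=1$, so $\mu_\phi$ has mass $1$.
\end{proof}

Apply this lemma to the functions $\psi$ of Lemma \ref{Lsmooth}. We find that
\begin{equation}\label{Eomega}
\widetilde\omega_\alpha(s)=\Omega_\alpha(s)\qquad(0<\Real s<1-\beta).
\end{equation}

\begin{thm}\label{Tmain}
Let $2\leq\alpha<\infty$. A function $\phi$ belongs to $\Phi_2(\alpha)$ if and only
if
$$\phi(r)=\int_{[0,\infty)}\omega_\alpha(rs)\,d\mu(s)$$
for a probability measure $\mu$. This measure is unique.
\end{thm}

\begin{proof}
The condition is sufficient by Lemma \ref{Lsmooth}.

Conversely, let $\phi\in\Phi_2(\alpha)$, and assume first that $\phi$ is rapidly
decreasing. By (\ref{Emellin}) and (\ref{Eomega}), the continuous functions
$\phi(r)$ and $\int\omega_\alpha(rs)\,d\mu_\phi(s)$ have the same absolutely
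convergent Mellin transform in $0<\Real s<1-\beta$. So they are equal.

For a general $\phi$, fix one $\psi$ as in Lemma \ref{Lsmooth}. The function
$\phi(r)\psi(r/j)$ is a rapidly decreasing member of $\Phi_2(\alpha)$, hence the
mixture attached to a probability measure $\mu_j$. A subsequence of the $\mu_j$
converges weakly on $[0,\infty]$ to some $\mu$. Since $\omega_\alpha$ vanishes at
infinity, we get $\phi(r)=\int_{[0,\infty)}\omega_\alpha(rs)\,d\mu(s)$ for $r>0$.
Letting $r\to0$ shows that $\mu$ has no mass at $\infty$.

The function $e^{-r}$ belongs to $\Phi_2(\alpha)$, as it does for every norm on the
plane \cite{He}. Uniqueness therefore follows from Lemma \ref{Luniq}.
\end{proof}

\begin{corollary}
If $2\leq\alpha_1<\alpha_2<\infty$, then $\Phi_2(\alpha_2)$ is strictly contained in
$\Phi_2(\alpha_1)$.
\end{corollary}

\begin{proof}
Malmst\'en's integral for $\log\Gamma$ gives
$$\frac{\Omega_{\alpha_2}(s)}{\Omega_{\alpha_1}(s)}
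=\exp\int_0^\infty(e^{-sy}-1)
\Bigl(\frac1{e^{\alpha_1y}-1}-\frac1{e^{\alpha_2y}-1}\Bigr)\frac{e^y-1}{y}\,dy .$$
This is $\EE e^{-sY}$ for a non-constant infinitely divisible variable $Y\geq0$. By
(\ref{Eomega}), $\omega_{\alpha_2}(r)=\EE\,\omega_{\alpha_1}(re^Y)$, which proves the
inclusion. If $\omega_{\alpha_1}$ were also a mixture of $\omega_{\alpha_2}$,
uniqueness would make $Y$ constant.
\end{proof}

\section{The exponents $\alpha<2$}

Let now $n\geq2$ and $0<\alpha<2$. Put
$$\gamma(t)=\int_\RR e^{-|x|^\alpha}\cos(tx)\,dx,\qquad
k_c(t)=\prod_{i=1}^n\gamma(c_it).$$
Thus $k_c(t)=\widehat{F_0}(tc)$, where $F_0(x)=\exp(-\|x\|^\alpha)$. We use two
classical facts. First, $\exp(-|x|^\alpha)$ is a non-degenerate mixture of centered
Gaussians, so that $\gamma$ is positive and decreasing on $(0,\infty)$. Second,
$\gamma(t)\sim Ct^{-1-\alpha}$ at infinity, with $C>0$.

Let $X=(X_1,\dots,X_n)$ have density proportional to $F_0$. Its coordinates are
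independent, and $k_c/k_c(0)$ is the characteristic function of $\la X,c\ra$.

\begin{lem}\label{Lnec}
If $\Phi_n(\alpha)$ has a primitive, then some $c\in[0,\infty)^n$, $c\neq0$, divides
every $\theta\in\RR^n$.
\end{lem}

\begin{proof}
Let $\omega$ be a primitive, and write $\exp(-r^\alpha)=\int\omega(rs)\,d\mu_0(s)$.
We show first that $\mu_0$ is a factor of every $k_\theta$, and then that it is
itself a mixture of the $k_c$.

Let $S$ have law $\mu_0$, and let $Y$ have characteristic function $\omega(\|x\|)$.
Then $SY$ has the density $(2\pi)^{-n}\widehat{F_0}$. In particular $S>0$ and
$Y\neq0$ almost surely. For $z=\frac12+i\tau$ and $c\neq0$ put
$$N_c(\tau)=\int_0^\infty k_c(t)\,t^{z-1}dt,\qquad M(\tau)=\EE S^{z-n}.$$
The function $N_c(\tau)$ is continuous in $(c,\tau)$. Let $|\cdot|$ be the Euclidean
norm. For every continuous $h\geq0$ on the Euclidean unit sphere,
$$M(\tau)\;\EE\bigl(|Y|^{z-n}h(Y/|Y|)\bigr)
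=(2\pi)^{-n}\int N_\theta(\tau)\,h(\theta)\,d\theta .$$
The case $\tau=0$, $h=1$ shows that these expectations converge absolutely. For
$e_1=(1,0,\dots,0)$ the value $N_{e_1}(\tau)$ is a positive constant times
$\Gamma(z)\cos(\pi z/2)\Gamma((1-z)/\alpha)$, so it does not vanish. Concentrating
$h$ near $e_1$ gives $M(\tau)\neq0$. Concentrating $h$ near any $\theta$ shows that
$N_\theta/M$ is a continuous limit of positive definite functions of $\tau$. By
Bochner's theorem and homogeneity, for each $c\neq0$ there is a finite positive
measure $\nu_c$ on $(0,\infty)$ with
\begin{equation}\label{Efac}
N_c(\tau)=M(\tau)\,\widehat\nu_c(\tau),\qquad
\widehat\nu_c(\tau)=\int r^{i\tau}d\nu_c(r).
\end{equation}

Next, for $c\in[0,\infty]^n$ put $K_c(t)=\prod_i\gamma(c_it)/\gamma(c_i)$, where a
factor with $c_i=\infty$ means $t^{-1-\alpha}$. This is a positive continuous
function on $[0,\infty]^n\times(0,\infty)$. We claim that
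\begin{equation}\label{Emix}
s^{-n}\,d\mu_0(s)=\Bigl(\int K_c(s)\,d\pi(c)\Bigr)\frac{ds}s
\end{equation}
for a finite positive measure $\pi$ on $[0,\infty]^n$. The right-hand sides form a
convex cone of Radon measures. This cone is vaguely closed, because $[0,\infty]^n$
is compact and $K_c$ is bounded below on $[1,2]$ uniformly in $c$. So if the claim
fails, the Hahn--Banach theorem gives a continuous $f$ of compact support in
$(0,\infty)$ with
$$\int f(s)K_c(s)\,\frac{ds}s\geq0\quad\hbox{for all }c,\qquad
\int f(s)\,s^{-n}d\mu_0(s)<0 .$$
Let $\phi(r)=\int\exp(-(r/s)^\alpha)f(s)s^{-n-1}ds$. The Fourier transform of
$\phi(\|x\|)$ at $\xi$ is $\int f(s)k_\xi(s)\,ds/s\geq0$. Hence $\phi$ is the
mixture of $\omega$ attached to a finite positive measure. But we also have
$$\phi(r)=\int_0^\infty\omega(rt)\Bigl(\int f(s/t)\,(s/t)^{-n}d\mu_0(s)\Bigr)\frac{dt}t .$$
The inner integral is continuous in $t$ and negative at $t=1$. This contradicts
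Lemma \ref{Luniq}, and (\ref{Emix}) is proved.

Integrate (\ref{Emix}) against $s^z$. Since $M(0)$ is finite, $\pi$ is carried by
the finite non-zero vectors $c$. Using (\ref{Efac}) and dividing by $M(\tau)$, we
get
$$\int\widehat\nu_c(\tau)\,\frac{d\pi(c)}{k_c(1)}=1\qquad(\tau\in\RR).$$
As $|\widehat\nu_c(\tau)|\leq\widehat\nu_c(0)$, there is a $c$ for which
$\widehat\nu_c(\tau)=\widehat\nu_c(0)$ at all rational $\tau$, hence at all $\tau$.
For this $c$ we have $N_\theta=N_c\,\widehat\nu_\theta/\widehat\nu_c(0)$. By Mellin
inversion, $k_\theta(t)=\int k_c(rt)\,d\varpi(r)$ for almost all $t$, with a
positive measure $\varpi$. Monotone convergence as $t\to0$ shows that $\varpi$ is a
probability measure, so the equality holds for all $t$. Thus
$\la X,\theta\ra\law R\la X,c\ra$, and Lemma \ref{Ldiv} applies.
\end{proof}

\begin{lem}\label{Ldiag}
A vector $c$ as in Lemma \ref{Lnec} is a multiple of $\one=(1,\dots,1)$.
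\end{lem}

\begin{proof}
We have
$$\frac{\EE\la X,\theta\ra^4}{(\EE\la X,\theta\ra^2)^2}
=3+\kappa\,\frac{\sum\theta_i^4}{(\sum\theta_i^2)^2},$$
and $\kappa>0$ because $X_1$ is a non-degenerate Gaussian mixture. Since
$\EE R^4\geq(\EE R^2)^2$, the vector $c$ minimizes this expression.
\end{proof}

\begin{lem}\label{Lsmall}
If $0<\alpha<1$, then $\one$ does not divide $e_1$.
\end{lem}

\begin{proof}
Put
$$b_k=\frac{\EE X_1^{2k}}{(2k)!}=\frac{\Gamma((2k+1)/\alpha)}{\Gamma(1/\alpha)\,(2k)!}.$$
By Stirling's formula $b_k\asymp C^k(k!)^\delta k^a$ for $k\geq1$, with
$\delta=2/\alpha-2>0$ and some constants $C>0$, $a\in\RR$. So for $1\leq j\leq k/2$
$$\frac{b_jb_{k-j}}{b_k}\leq C'j^a\binom kj^{-\delta}\leq C'j^a2^{-\delta j}.$$
Dominated convergence gives $\sum_{0<j<k}b_jb_{k-j}=o(b_k)$. By induction on $n$,
the convolution power $b^{*n}$ satisfies $b^{*n}_k/b_k\to n$.

Suppose that $X_1\law R\,(X_1+\dots+X_n)$. Then $\EE R^{2k}=b_k/b_k^{*n}$, which
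tends to $1/n$. So $R\leq1$, and $\EE R^{2k}$ is non-increasing in $k$. But
$b_2^{*n}=nb_2+\binom n2b_1^2$, so that $\EE R^4<1/n$. This is a contradiction.
\end{proof}

There remains the range $1<\alpha<2$. Here $\gamma$ is entire, and we study it on a
complex ray where it oscillates. Let $\alpha'=\alpha/(\alpha-1)$ and
$\zeta=\alpha^{1/\alpha}e^{-i\pi/(2\alpha)}$, and put
$$G(\xi)=\zeta\,\gamma(\zeta\xi^{1/\alpha'})\qquad(\xi\geq0).$$
By a \emph{symbol of order $a$} we mean a smooth function $P$ on $[1,\infty)$ with
$P^{(j)}(\xi)=O(\xi^{a-j})$ for all $j$.

\begin{lem}\label{Lsym}
For $\xi\geq1$ we have $G(\xi)=e^{i\xi/\alpha'}P(\xi)+Q(\xi)$, where $P$ and $Q$ are
symbols of orders $a=\frac1\alpha-\frac12>0$ and $b=\frac1\alpha-\alpha$. Moreover
$P\sim p_0\xi^a$ and $Q\sim q_0\xi^b$, with $p_0q_0\neq0$.
\end{lem}

\begin{proof}
Rotating the contour on each half-line, which is allowed because $\alpha>1$, gives
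the improper integral
$$G(\xi)=\xi^{1/\alpha}\int_\RR e^{i\xi v(y)}dy,\qquad
v(y)=y-\frac{|y|^\alpha}\alpha .$$
We split it with a smooth partition of unity and use the standard expansions of
Fourier integrals \cite[Chapter II]{Er}. The only critical point is $y=1$. It is
non-degenerate and $v(1)=1/\alpha'$, so it yields the term
$e^{i\xi/\alpha'}P(\xi)$. The part away from $0$ and $1$ is rapidly decreasing with
all its derivatives, by integration by parts.

Near $0$ we take $v$ as the variable. On each side of $0$, the Jacobian $dy/dv$ is a
convergent power series in $|v|^{\alpha-1}$, and
$$\frac{dy}{dv}=1+\mathrm{sgn}(v)\,|v|^{\alpha-1}+O(|v|^{2\alpha-2}).$$
The constant term contributes a rapidly decreasing function to the integral. The
next term contributes $2i\,\Gamma(\alpha)\sin(\pi\alpha/2)\,\xi^{-\alpha}$, up to a
rapidly decreasing function. The remaining terms give a symbol of order
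$1-2\alpha<-\alpha$.
\end{proof}

\begin{lem}\label{Llarge}
If $1<\alpha<2$, then $\one$ does not divide every $\theta$.
\end{lem}

\begin{proof}
Assume that it does, and take
$\theta=(e^{\epsilon/\alpha'},e^{-\epsilon/\alpha'},1,\dots,1)$ with $\epsilon$
small. Let $R$ be the corresponding factor and put $r=R^{\alpha'}$. Lemma \ref{Ldiv}
gives $r\leq(2\cosh\epsilon+n-2)/n=1+O(\epsilon^2)$. Since $\alpha'>2$ and
$\EE R^2=\sum\theta_i^2/n\geq1$, we also have $\EE r\geq1$. Hence
\begin{equation}\label{Eclose}
\EE|r-1|=O(\epsilon^2).
\end{equation}

As $R$ is bounded, the identity $k_\theta(t)=\EE\,\gamma(Rt)^n$ extends to complex
$t$. On our ray it reads
$$G(e^\epsilon\xi)\,G(e^{-\epsilon}\xi)\,G(\xi)^{n-2}=\EE\,G(r\xi)^n .$$
With $D=\xi\,d/d\xi$, the left-hand side is $G^n+\epsilon^2E+O(\epsilon^4)$, locally
uniformly in $\xi>0$, where
$$E=G^{n-2}\bigl(G\,D^2G-(DG)^2\bigr).$$
Fix a non-zero smooth $\chi\geq0$ supported in $[1,2]$, and for large $T$ put
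$$\Lambda_T(f)=\frac1T\int f(\xi)\,e^{-i(n-1)\xi/\alpha'}\,\chi(\xi/T)\,d\xi .$$
Apply $\Lambda_T$ to the identity, subtract $\Lambda_T(G^n)$, divide by $\epsilon^2$
and let $\epsilon\to0$. By (\ref{Eclose}),
\begin{equation}\label{Elip}
|\Lambda_T(E)|\leq C\sup_{0\leq r\leq2,\ r\neq1}
\frac{|\Lambda_T(G(r\,\cdot)^n)-\Lambda_T(G^n)|}{|r-1|},
\end{equation}
with $C$ independent of $T$.

We estimate both sides as $T\to\infty$. If $f$ is $e^{i\sigma\xi/\alpha'}$ times a
symbol, with $\sigma$ bounded and $|\sigma-(n-1)|\geq\frac12$, then $\Lambda_T(f)$
is $O(T^{-N})$ for every $N$. Put $\ell=(n-1)a+b$.

By Lemma \ref{Lsym}, $E$ is a sum of terms $e^{ik\xi/\alpha'}$ times symbols, with
$0\leq k\leq n$. The coefficient for $k=n-1$ is
$-(\xi/\alpha')^2P^{n-1}Q+O(\xi^{\ell+1})$. So
$$|\Lambda_T(E)|\asymp T^{\ell+2}.$$

On the right of (\ref{Elip}), let first $|r-1|\leq1/(2n)$. In the binomial expansion
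of $G(r\xi)^n$, all the frequencies $kr$ with $k\neq n-1$ stay at distance at least
$\frac12$ from $n-1$. Hence $\partial_r\Lambda_T(G(r\,\cdot)^n)=O(T^{\ell+1})$. For
the other values of $r$, the bound $|G(\xi)|\leq C(1+\xi)^a$ shows that the quotient
is $O(T^{na})$.

We have obtained $T^{\ell+2}=O(T^{\ell+1}+T^{na})$. This is false, because
$\ell+2-na=\frac52-\alpha>0$.
\end{proof}

Lemmas \ref{Lnec}, \ref{Ldiag}, \ref{Lsmall} and \ref{Llarge} show that there is no
primitive when $0<\alpha<2$ and $\alpha\neq1$. Together with Theorem \ref{Tmain} and
the results of \cite{Sc1}, \cite{CKS}, \cite{Mi} and \cite{Za1} recalled in the
introduction, this gives the complete list.

\begin{thm}
Let $n\geq2$ and $0<\alpha\leq\infty$. The class $\Phi_n(\alpha)$ is the set of scale
mixtures of a single function if and only if $\alpha=1$ or $\alpha\geq2$. For
$2<\alpha<\infty$ this function is $\omega_\alpha$ when $n=2$, and the constant $1$
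when $n\geq3$.
\end{thm}

\end{document}
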